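\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}

\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\Sec}[1]{Section~\ref{sec:#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Len}{\mathcal{S}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\vec R}
\newcommand{\N}{\vec N}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{av}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Dynamics of scroll wave filaments in bidomain tissue}
\author{Claude}
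\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Some history, and the problem}\label{sec:history}

Scroll waves were first seen by \citet{Winfree1973} in the
Belousov-Zhabotinsky reaction, and they owe most of the attention they
have received since to their role in cardiac arrhythmias. Their theory
replaces the whole wave field by one curve, the filament.
\citet{Keener1988} made this reduction for isotropic
reaction-diffusion systems. \citet{BHZ1994} showed that, at leading
order, a filament with curvature $\kappa$, normal $\N$, binormal
$\vec B$ and length $S$ obeys
\begin{equation}\label{eq:classical}
  \partial_t\R=\gamma_1\kappa\N+\gamma_2\kappa\vec B,
  \qquad
  \frac{\dd S}{\dd t}=-\gamma_1\int\kappa^2\,\dd s ,
\end{equation}
and named $\gamma_1$ the filament tension.

Anisotropy entered with the proposal of \citet{Wellner2002} that a
stationary filament is a geodesic of the metric $D^{-1}$, where $D$ is
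the diffusivity tensor. \citet{tenTusscher2004} restated this as the
quickest path of a wave, and \citet{Verschelde2007} derived it for
constant $\det D$. For variable $\det D$, \citet{Wellner2010} found
that the metric should be $\adj D=(\det D)D^{-1}$. The review by
\citet{Review2014} lists this last form as empirical. It also points
out an asymmetry. Tension is known to be positive in whole classes of
media, for instance when all diffusivities are equal
\citep{Panfilov1986}, but the review knows of no comparable statement
about negative tension. The adjugate metric was subsequently derived
by \citet{Dierckx2015}. The theory now also covers higher orders in
curvature and twist \citep{Dierckx2013}, refraction
\citep{Zemlin2015} and meander \citep{Dierckx2017}.

All this work describes the medium by one tensor. Heart muscle,
however, conducts through an intracellular and an extracellular space,
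whose conductivity tensors $G_i(\vec r)$ and $G_e(\vec r)$ are not
proportional. Its standard description is the bidomain model
\citep{Tung1978}. After the extracellular potential is eliminated and
constants are absorbed, this reads
\begin{equation}\label{eq:bidomain}
  \partial_t\bu=\f(\bu)-\PP\A\bu,
  \qquad
  \A=A_i(A_i+A_e)^{-1}A_e,
  \qquad
  A_{i,e}=-\nabla\cdot G_{i,e}\nabla .
\end{equation}
The kinetics $\f$ are smooth and $\PP$ is a constant nonnegative
diagonal matrix; in cardiac models $\PP=\diag(1,0,\dots,0)$. The
one-tensor, or ``monodomain'', case is recovered when $G_i$ is a
constant multiple of $G_e$. Otherwise $\A$ is nonlocal, and no change
of coordinates makes it isotropic. The consequences have been studied
for fronts \citep{ColliFranzone1990,MoriMatano2016} and for planar
spirals \citep{Roth2001,LeBlanc2002}. We know of no filament equation
or geodesic principle for~\eq{bidomain}.

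Here we obtain both. The length of a bidomain filament has to be
measured with the Finsler metric
\begin{equation}\label{eq:F}
  F(\vec r,\vec v)=\frac{F_iF_e}{F_i+F_e},
  \qquad
  F_{i,e}=\sqrt{\vec v\cdot\adj G_{i,e}(\vec r)\,\vec v}\,,
\end{equation}
where $\vec v$ is the tangent vector. In \Sec{motion} we show that,
with this length and its curvature, both laws~\eq{classical} survive
with the same $\gamma_1$ and $\gamma_2$, including the first order at
which the bidomain differs from every monodomain. In \Sec{tension} we
find the tension exactly, for any mismatch between $G_i$ and $G_e$, in
certain directions that include the fibre direction. This gives a
generic result on negative tension: beyond an explicit threshold in
the conductivities, these scrolls are unstable \emph{for all kinetics}
with $(\gamma_1,\gamma_2)\ne(0,0)$. In \Sec{statics} we show that no
Riemannian metric reproduces the stationary filaments.

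The results differ in status. The equation of motion is derived by
formal asymptotic expansion, as were~\eq{classical} and its extensions
cited above, and we do not prove convergence. The result of
\Sec{tension} is a theorem, proved under two stability assumptions on
the ordinary planar spiral.

\section{Response functions of spiral waves, and a selection rule}
\label{sec:spirals}

Let $\U(y,t)$, $y\in\mathbb{R}^2$, be a spiral wave of the isotropic
system $\partial_t\U=\f(\U)+\PP\Delta\U$, bounded together with its
derivatives. We take it to rotate rigidly,
$\U(t)=\Rot_{\omega t}\U(0)$, where $\Rot_\varphi$ turns a field
through the angle $\varphi$, and we put $T=2\pi/|\omega|$. The
linearized equation is $\partial_t\bw=L\bw$ with
$L=\PP\Delta+\f'(\U)$. It has the evolution operator $S(t,t')$, the
period map $M=S(T,0)$, and the periodic solutions
$\V_0=\partial_t\U$ and $\V_a=\partial_a\U$, $a=1,2$.

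A spiral sends perturbations outwards, so its stability is best stated
with a weight that discounts the far field \citep{Sandstede2023}. Let
$X_\nu$, $\nu\ge0$, be the space with the norm
\[
  \|\bw\|_\nu=\sup_y\,e^{-\nu|y|}\,\|\bw\|_{L^2(B(y,1))},
\]
where $B(y,1)$ is the unit disk about $y$. Since $\f'(\U)$ is bounded,
$S(t,t')$ is bounded on $X_\nu$, uniformly for $0\le t-t'\le T$ and
bounded $\nu$. We make two assumptions.
\begin{itemize}
\item[(A1)] For some $\nu_0>0$ there are $T$-periodic solutions
  $\W_j(t)$ of the adjoint equation, the response functions, which
  define bounded functionals on $X_{\nu_0}$ with
  $\langle\W_i,\V_j\rangle=\delta_{ij}$. With
  $\Pi=\sum_j\V_j(0)\langle\W_j(0),\cdot\rangle$ and $Q=1-\Pi$, we
  have $\|M^nQ\|_{\nu_0}\le Ce^{-\theta n}$ for some $\theta>0$.
\item[(A2)] $\|M^n\|_0\le C(1+n)^\alpha$ for some $0\le\alpha<1$.
\end{itemize}
The brackets denote the bilinear pairing over the plane. The first
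assumption is the usual one of a stable spiral with localized response
functions \citep{Biktasheva2003}. The second says that bounded
perturbations grow more slowly than linearly, if at all. Neither
refers to the bidomain, and we do not verify them for particular
kinetics.

Nonlocal operators will require small weights. For $0<\nu\le\nu_0$,
\begin{equation}\label{eq:decay}
  \|M^nQ\|_\nu\le C(1+n)^\alpha e^{-\theta n\nu/\nu_0},
\end{equation}
with $C$ independent of $\nu$. Indeed, let $\|\bw\|_\nu=1$, fix a
point $y$, and put $y_*=|y|-\theta n/\nu_0$. Split
$\bw=\bw_<+\bw_>$ into its parts inside and outside the circle of
radius $y_*$, with $\bw_<=0$ if $y_*\le0$. Then
$\|\bw_<\|_0\le Ce^{\nu y_*}$ and
$\|\bw_>\|_{\nu_0}\le Ce^{(\nu-\nu_0)y_*}$. Applying (A2) to the first
part and (A1) to the second gives
\[
  \|M^nQ\bw\|_{L^2(B(y,1))}
  \le C(1+n)^\alpha e^{\nu y_*}
   +Ce^{-\theta n+\nu_0|y|+(\nu-\nu_0)y_*}
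  \le C(1+n)^\alpha e^{\nu y_*},
\]
which is~\eq{decay}. Summing the Neumann series on the range of $Q$,
we get
\begin{equation}\label{eq:resolvent}
  \|(Z-M)^{-1}Q\|_\nu\le C\nu^{-1-\alpha}
  \qquad\text{for }|Z-1|\le\theta'\nu,
\end{equation}
where $\theta'>0$ is a small constant.

We say that a field $\bg$ has \emph{harmonic} $\ell$ if
$\bg(t+t')=e^{i\ell\omega t'}\Rot_{\omega t'}\bg(t)$, and that an
operator $B$ has harmonic $\ell$ if
$\Rot_\varphi^{-1}B\Rot_\varphi=e^{i\ell\varphi}B$. Examples of such
operators are multiplication by $|y|^ne^{i\ell\arg y}$ and the Fourier
multiplier $|\xi|^ne^{i\ell\arg\xi}$. Harmonics add when fields are
multiplied or operators are applied. The fields $\U$ and $\V_0$ have
harmonic $0$, and $\V_1\pm i\V_2$ have harmonics $\pm1$. The same is
true of the $\W_j$, because they form the dual basis. Denoting the
mean over a period by a bar, we obtain the \emph{selection rule}:
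\begin{equation}\label{eq:rule}
  \overline{\langle\W_0,\bg\rangle}=0\ \text{ unless }\ell=0,
  \qquad
  \overline{\langle\W_{1,2},\bg\rangle}=0\ \text{ unless }\ell=\pm1 .
\end{equation}
The same symmetry shows that the matrix
$\Gamma_{ab}=\overline{\langle\W_a,\PP\partial_b\U\rangle}$ commutes
with rotations. Hence
\begin{equation}\label{eq:Gamma}
  \Gamma=\gamma_1+\gamma_2J,
\end{equation}
where $J$ is the rotation through a right angle. These are the
coefficients in~\eq{classical}.

By (A1), the equation $(\partial_t-L)\bw=\bg$ with periodic $\bg$ has
a periodic solution if and only if all three means in~\eq{rule}
vanish. We make the solution unique by requiring
$\overline{\langle\W_j,\bw\rangle}=0$, and then it has the same
harmonics as $\bg$. If $\bg$ is bounded, \eq{resolvent} with
$\nu=1/|y|$ shows that $\bw$ grows no faster than $|y|^{1+\alpha}$.

\section{Perturbative dynamics of bidomain scrolls, and length of
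  filaments}\label{sec:motion}

Write $q_{i,e}=\vec k\cdot G_{i,e}\vec k$ and $q=q_i+q_e$. The
operator $\A$ has the principal symbol
\[
  \sigma(\vec r,\vec k)=q_iq_e/q ,
\]
and the set $\{\vec k:\sigma\le1\}$ is called the Frank diagram. For
any constant $0<\lambda<1$, put $\mu=\lambda(1-\lambda)$ and
\[
  E=(1-\lambda)G_i-\lambda G_e,
  \qquad
  D=(1-\lambda)^2G_i+\lambda^2G_e=\mu(G_i+G_e)+(1-2\lambda)E .
\]
Substituting $A_i=\lambda(A_i+A_e)+A_E$, where
$A_E=-\nabla\cdot E\nabla$, gives exactly
\begin{equation}\label{eq:split}
  \A=-\nabla\cdot D\nabla-A_E(A_i+A_e)^{-1}A_E,
  \qquad
  \sigma=\vec k\cdot D\vec k-e^2/q,
\end{equation}
with $e=\vec k\cdot E\vec k$. So the nonlocal part has relative size
$\eta\sim\|E\|^2$, which is \emph{quadratic} in the mismatch. It is
small in real tissue. Take the nominal longitudinal and transverse
conductivities $g_{iL}:g_{iT}:g_{eL}:g_{eT}=10:1:10:4$ of
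\citet{Roth1997}, and coordinates in which $q=|\vec k|^2$. A unit wave
vector at the angle $\vartheta$ to the fibres then has
$\sigma=0.21625+0.045\cos2\vartheta-0.01125\cos4\vartheta$, so the
part that no tensor can represent is about $5\%$.

In this section we assume that the conductivities and the filament
vary on the scale $1/\eps$, that the twist is $\Ord(\eps)$, and that
$\eta=\Ord(\eps)$.

For a tangent vector $\vec v$, let $\Sigma$ be the section of the
Frank diagram by the plane $\vec k\cdot\vec v=0$, and let $|\Sigma|$
be its area. Define
\begin{equation}\label{eq:Fh}
  F(\vec r,\vec v)=\frac{\pi|\vec v|}{|\Sigma|},
  \qquad
  h(\vec X,\vec X)=\frac{4}{|\Sigma|}\int_\Sigma(\vec k\cdot\vec X)^2\,\dd^2k .
\end{equation}
In polar coordinates $|\Sigma|=\frac12\oint\dd\vartheta/\sigma$. Since
$1/\sigma=1/q_i+1/q_e$, this is the sum of the areas of two ellipses,
$\pi|\vec v|/F_i$ and $\pi|\vec v|/F_e$. Therefore $F$ is the
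metric~\eq{F}. The form $h$ vanishes along $\vec v$, and it is an
inner product on displacements taken modulo $\vec v$. Let $J$ be the
rotation through a right angle for this inner product, right-handed
about $\vec v$. The length of a filament, its Euler-Lagrange covector
and its curvature vector are
\[
  \Len=\int F(\R,\partial_s\R)\,\dd s,
  \qquad
  \EL=\frac{\partial F}{\partial\vec r}
     -\frac{\dd}{\dd s}\frac{\partial F}{\partial\vec v},
  \qquad
  \vec K=-\frac{h^{-1}\EL}{F}.
\]

\emph{Up to motion along itself, the filament obeys}
\begin{equation}\label{eq:law}
  \partial_t\R=\gamma_1\vec K+\gamma_2J\vec K+\Ord(\eps^3),
\end{equation}
\emph{with the coefficients~\eq{Gamma} of the isotropic spiral.} The
effect of the nonlocal part of~\eq{split} is of order
$\eta\eps\sim\eps^2$, so it lies within the accuracy of the law. As in
\citet{Dierckx2013}, $\R$ is a virtual filament, and oscillations at
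multiples of $\omega$ are assigned to the wave profile. We follow the
scheme of \citet{Keener1988}. The new step is a choice of coordinates
after which the selection rule disposes of every nonlocal term.

\paragraph{Coordinates.}
Near the filament, put
\[
  \vec r=\R(s,t)+\left(y^a+\tfrac12C^a_{bd}\,y^by^d\right)\N_a(s,t),
  \qquad
  \partial_t\R=c^a\N_a,
\]
where $(\N_1,\N_2,\partial_s\R)$ is a right-handed frame and
$C^a_{bd}=C^a_{db}$. Let $\Jac=\det\partial\vec r/\partial(y,s)$, and
let $\tilde\sigma(y,s;\xi,\zeta)$ be $\sigma$ expressed through the
components $(\xi,\zeta)$ of the wave vector in these coordinates.
Expand it as
\begin{equation}\label{eq:symbol}
  \tilde\sigma=|\xi|^2+\rho(\xi)+\zeta\,\tau(\xi)+y^a\sigma_a(\xi)
   +\Ord(y^2,y\zeta,\zeta^2).
\end{equation}
Because $\sigma$ is even, $\rho$ and $\sigma_a$ contain only even
angular harmonics, and $\tau$ only odd ones. We choose $\N_a$ and $C$
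so that
\begin{equation}\label{eq:gauge}
  \rho,\ \sigma_1,\ \sigma_2\ \text{ contain only }|\ell|\ge4,
  \qquad
  \tau\ \text{ contains only }|\ell|\ge3 .
\end{equation}

To see that this is possible, start from $\eta=0$. Then the four
functions are polynomials, and \eq{gauge} asks them to vanish. For
$\rho$ and $\tau$, this is achieved by taking $\N_a$ orthonormal and
normal to the filament in the metric $D^{-1}$. A small change
$\delta\N_a=H_{ab}\N_b+t_a\partial_s\R$, with $H$ symmetric, alters
$\tilde\sigma$ by $-2H_{ab}\xi_a\xi_b-2\zeta\,t_a\xi_a$. A change of
$C$ alters $\sigma_d$ by $-2\,\delta C^a_{bd}\,\xi_a\xi_b$. Both maps
are isomorphisms onto the harmonics to be removed; the second is the
one inverted by Christoffel's formula. The implicit function theorem
therefore gives~\eq{gauge} for small $\eta$, with
\[
  C=\Ord(\eps),\qquad \rho,\tau=\Ord(\eta),\qquad \sigma_a=\Ord(\eta\eps).
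\]
The frame is determined up to a rotation, which we take to vary
slowly.

\paragraph{Expansion of the operator.}
We use the Weyl calculus \citep[Section~18.5]{Hormander1985}. The
operators $\Jac^{1/2}A_{i,e}\Jac^{-1/2}$ have the Weyl symbols
$q_{i,e}$, up to terms with two slow derivatives. In the product that
defines $\A$, the terms with one slow derivative are proportional to
the combination of Poisson brackets
\[
  \{q_i,1/q\}\,q_e+\{q_i/q,\,q_e\}
  =-\frac{q_e}{q^2}\{q_i,q_e\}+\frac{q_e}{q^2}\{q_i,q_e\}=0 .
\]
To the same accuracy, $\Jac^{1/2}\A\Jac^{-1/2}$ thus has the Weyl
symbol $\tilde\sigma$. Undoing the conjugation adds
$(2i)^{-1}\partial_{(\xi,\zeta)}\tilde\sigma\cdot\partial_{(y,s)}\ln\Jac$.
Put
\[
  j_a=\partial_a\ln\Jac\big|_{y=0}=\Ord(\eps),
  \qquad \hat\xi=-i\nabla_y,\qquad\hat\zeta=-i\partial_s .
\]
For fields that vary slowly in $s$, equation~\eq{bidomain} becomes
\begin{equation}\label{eq:inner}
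\begin{split}
  \partial_t\bu={}&\f(\bu)+\PP\Delta\bu
   +(c^a+j_a\PP)\partial_a\bu-\PP\rho(\hat\xi)\bu\\
   &+\PP B_{\mathrm o}\bu+B_{\mathrm e}\bu+\Ord(\eps^3),
\end{split}
\end{equation}
where $\Delta$ acts in $y$, and $B_{\mathrm o}$ and $B_{\mathrm e}$
are of order $\eps^2$. With $[\cdot,\cdot]_+$ denoting the
anticommutator,
\[
  B_{\mathrm o}=-\tfrac12\big[y^a,\sigma_a(\hat\xi)\big]_+
   -\tfrac12\big[\hat\zeta,\tau(\hat\xi)\big]_+
   +\tfrac i2\,j_a(\partial_{\xi_a}\rho)(\hat\xi)
   +\tfrac i2\,(\partial_s\ln\Jac)\,\tau(\hat\xi).
\]
By~\eq{gauge}, $B_{\mathrm o}$ contains only odd harmonics with
$|\ell|\ge3$.

The operator $B_{\mathrm e}$ collects the terms with two slow
derivatives and the remaining terms due to the motion of the
coordinates. The nonlocal part of such terms is
$\Ord(\eta\eps^2)=\Ord(\eps^3)$, so $B_{\mathrm e}$ is a differential
operator. In $\nabla\cdot D\nabla$, a monomial with $n_1$ factors $y$
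and $n_2$ derivatives $\partial_y$ has the order $\eps^{2+n_1-n_2}$,
when each $\partial_s$ is counted as $\eps$. At second order,
therefore, $n_1=n_2$. The motion of the coordinates contributes terms
$y^a\partial_b$, with coefficients coming from $\partial_t\N_a$ and
from $Cc$. Hence $B_{\mathrm e}$ contains only even harmonics.

Nonlocality does not spoil the local character of this expansion. The
kernel of the second term in~\eq{split} is
$\Ord(\eta|\vec r-\vec r\,'|^{-5})$, so tissue farther away than
$1/\eps$ contributes $\Ord(\eps^3)$. In the plane, the kernel of
$\rho(\hat\xi)$ is $\Ord(|y|^{-4})$, so it can be applied to
corrections that grow like $|y|^{1+\alpha}$. The symbol
$\Ord(\eps^3)$ stands for the third order of the formal expansion, to
which these tails may attach a logarithm.

\paragraph{Solvability conditions.}
Put
\[
  \bu=\U(y,t+\phi)+\bu_1+\bu_2+\dots,
  \qquad
  c=-\Gamma j+c_1+c_2+\dots,
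\]
where $\phi(s,t)$ is slowly varying and subscripts show the order in
$\eps$. Write $B_1=\big(j_a\PP-(\Gamma j)^a\big)\partial_a$. At first
order,
\[
  (\partial_t-L)\bu_1=c_1^a\V_a-(\partial_t\phi)_1\V_0
   +B_1\U-\PP\rho(\hat\xi)\U .
\]
The last two terms satisfy all three solvability conditions, by the
definition of $\Gamma$ and by~\eq{rule}. So $c_1=0$ and
$(\partial_t\phi)_1=0$, and the harmonics of $\bu_1$ lie in the set
\[
  I=\{\pm1\}\cup\{\pm4,\pm6,\dots\}.
\]
At second order,
\begin{align*}
  (\partial_t-L)\bu_2={}&c_2^a\V_a-(\partial_t\phi)_2\V_0
   +\PP B_{\mathrm o}\U+B_{\mathrm e}\U\\
   &+\big(B_1-\PP\rho(\hat\xi)\big)\bu_1+\tfrac12\f''(\U)(\bu_1,\bu_1).
\end{align*}
Derivatives in $s$ do not change harmonics. So neither
$B_{\mathrm o}\U$ nor $B_{\mathrm e}\U$ contains $\ell=\pm1$. The
harmonics on the second line are sums of two elements of $I$. Such a
sum is either even or at least $3$ in modulus. The only source of
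$\ell=\pm1$ is therefore $c_2^a\V_a$, and $c_2=0$. The condition for
$\ell=0$ determines $(\partial_t\phi)_2$, which we do not need. We
conclude that
\begin{equation}\label{eq:drift}
  c=-\Gamma j+\Ord(\eps^3).
\end{equation}

\paragraph{Geometric form.}
It remains to identify $j$. We have
$|\Sigma|/|\vec v|=\int_{\sigma\le1}\delta(\vec k\cdot\vec v)\,\dd^3k$
and $\dd^3k=\dd^2\xi\,\dd\zeta/\Jac$. For the tangent vector
$\partial_s+p^a\partial_a$, this gives
\begin{equation}\label{eq:Flocal}
  F=\frac{\Jac}{\av{1/\tilde\sigma(y,s;n,-p\cdot n)}},
\end{equation}
where $\av{\cdot}$ is the mean over unit vectors $n$ in the plane. At
$y=p=0$,
\[
  \frac1F\frac{\partial F}{\partial y^a}
   =j_a+\frac{\av{\sigma_a(1+\rho)^{-2}}}{\av{(1+\rho)^{-1}}},
  \qquad
  \frac1F\frac{\partial F}{\partial p^a}
   =-\frac{\av{n_a\tau\,(1+\rho)^{-2}}}{\av{(1+\rho)^{-1}}},
\]
\[
  h(\N_a,\N_b)=\frac{2\av{n_an_b(1+\rho)^{-2}}}{\av{(1+\rho)^{-1}}}.
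\]
By~\eq{gauge}, the means of $\sigma_a$, $n_a\tau$, $\rho$ and
$n_an_b\rho$ all vanish. So the three expressions equal
$j_a+\Ord(\eps^3)$, $\Ord(\eps^2)$ and $\delta_{ab}+\Ord(\eps^2)$,
respectively. The second enters $\EL$ only through its derivative in
$s$, which is $\Ord(\eps^3)$. Hence $\vec K=-j_a\N_a+\Ord(\eps^3)$,
and~\eq{drift} is the law~\eq{law}.

\medskip
For a closed filament, or one with fixed ends,
$\dd\Len/\dd t=\int\EL\cdot\partial_t\R\,\dd s$. Since
$h(\vec K,J\vec K)=0$, we obtain
\begin{equation}\label{eq:length}
  \frac{\dd\Len}{\dd t}
  =-\int\Big(\gamma_1\,h(\vec K,\vec K)+\Ord(\eps^4)\Big)F\,\dd s .
\end{equation}
So the Finsler length decreases for $\gamma_1>0$ and increases for
$\gamma_1<0$. At $E=0$ the metric is
$F=(\vec v\cdot\adj D\,\vec v)^{1/2}$, and we recover the principle of
\citet{Dierckx2015}. For $D=1$ we recover~\eq{classical}.

The argument also shows its own limit. Two nonlocal factors can
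combine to give $\ell=0$, as in $4-4$, or $\ell=1$, as in $4-3$. We
therefore expect corrections of relative order $\eta^2$ that depend on
the kinetics.

\section{Tension at finite mismatch: a generic instability}
\label{sec:tension}

In some directions the smallness of $\eta$ can be dropped altogether.
Let $G_i$ and $G_e$ be any constant positive definite tensors, and let
$r_1\le r_2\le r_3$ be the roots of $\det(G_i-rG_e)=0$. The quadratic
form $q_i-r_2q_e$ is a product of two real linear forms, so it
vanishes on two planes of wave vectors. Borrowing a term from crystal
optics, we call the normals to these planes the \emph{optic axes}. In
tissue that is symmetric about the fibres, both axes lie along the
fibres.

Take $\lambda=r_2/(1+r_2)$ in~\eq{split}, so that $e$ vanishes on
these planes. Choose linear coordinates $(y,z)$ in which $D=1$ and one
optic axis is the $z$ axis. Then $e=\zeta(2m\cdot\xi+m_0\zeta)$, and
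we may put $m$ along $y^1$. The symbol becomes
\begin{equation}\label{eq:beta}
  \sigma=|\xi|^2+\zeta^2\beta(\xi,\zeta),
  \qquad
  \beta=1-\frac{\mu\,(2m\cdot\xi+m_0\zeta)^2}
   {|\xi|^2+\zeta^2-(1-2\lambda)e}.
\end{equation}
In particular, the straight scroll $\bu=\U(y,t)$ is an exact solution
of~\eq{bidomain}, and
\[
  \beta(\xi,0)=1-4\chi\cos^2\vartheta,
  \qquad \vartheta=\arg\xi,\qquad\chi=\mu|m|^2 .
\]
The number $-|m|^2$ is the product of the extreme eigenvalues of $E$
relative to $D$. These eigenvalues are
$(r_j-r_2)/\big((1-\lambda)(r_j+r_2^2)\big)$, $j=1,3$, so
\begin{equation}\label{eq:chi}
  \chi=\frac{r_2\,(r_2-r_1)(r_3-r_2)}{(r_1+r_2^2)(r_3+r_2^2)},
  \qquad 0\le\chi<1 .
\end{equation}

Following \citet{Henry2002}, we read the tension from the growth rates
of perturbations $\bw(y,t)e^{ikz}$ with small $k>0$. These satisfy
\begin{equation}\label{eq:linear}
  \partial_t\bw=L\bw-k^2\PP\beta(\hat\xi,k)\bw .
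\end{equation}

\paragraph{Theorem.}
\emph{Assume (A1) and (A2). As $k\to0$, equation~\eq{linear} has two
Floquet exponents $-k^2\Lambda_\pm+o(k^2)$, counted with multiplicity,
in a space $X_\nu$ with $\nu$ proportional to $k$. Here $\Lambda_\pm$
are the eigenvalues of}
\begin{equation}\label{eq:matrix}
  \Gamma_\chi=(\gamma_1+\gamma_2J)\,\diag(1-3\chi,\;1-\chi).
\end{equation}
\emph{If one of them has negative real part, then for every
sufficiently small $k$ some bounded initial perturbation grows
exponentially. This is the case whenever $\chi>1/3$ and
$(\gamma_1,\gamma_2)\ne(0,0)$.}

\paragraph{Proof.}
The difficulty is that the modes $\V_j$ are isolated from the
continuous spectrum only in weighted spaces, while the nonlocal term
is unbounded there once $k$ is small compared with the weight. We
therefore let the weight shrink with $k$. Write $l=\ln(1/k)$.

\emph{Step 1: the nonlocal term.} At $\zeta=k$, the denominator
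in~\eq{beta} equals $|\xi-kb|^2+\varkappa^2k^2$, where
$b=(1-2\lambda)m$. Here $\varkappa>0$, because the denominator is the
positive definite form $\mu q$. Its inverse has the kernel
\[
  g_k(y)=(2\pi)^{-1}e^{ikb\cdot y}K_0(\varkappa k|y|),
\]
with $K_0$ the modified Bessel function. The kernel of
$\beta(\hat\xi,k)$ away from $y=0$ is a combination of
$\nabla^2g_k$, $k\nabla g_k$ and $k^2g_k$. It is bounded by
$C|y|^{-2}e^{-\varkappa k|y|/2}$.

Fix $\nu=\varkappa k/4$. To estimate $\beta(\hat\xi,k)\bw$ on
$B(y,1)$, treat the part of $\bw$ in $B(y,3)$ by Plancherel's theorem,
since $\beta$ is bounded, and treat the rest by the kernel bound. This
gives
\begin{equation}\label{eq:betabound}
  \|\beta(\hat\xi,k)\|_\nu
  \le C+C\int_1^\infty e^{-\varkappa kr/4}\,\frac{\dd r}{r}\le Cl .
\end{equation}

Next consider the multiplier
$d_k(\xi)=i\xi_a\big(\beta(\xi,k)-\beta(\xi,0)\big)$. By homogeneity
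it equals $k\,d_1(\xi/k)$, and $d_1$ is bounded. The kernel of $d_1$
is
\[
  -\mu\,\partial_a\Big[(2m\cdot\hat\xi+m_0)^2g_1
    -(2m\cdot\hat\xi)^2g_0\Big],
  \qquad g_0=-(2\pi)^{-1}\ln|y| .
\]
This is $\Ord(|y|^{-3})$ for $|y|\ge1$. It is $\Ord(|y|^{-2})$ for
$|y|\le1$, because the leading logarithms in $g_1$ and $g_0$ cancel.
So the kernel of $d_k$ is bounded by $C\min(k|y|^{-2},|y|^{-3})$, and
the same splitting gives
\begin{equation}\label{eq:betalimit}
  \big\|\beta(\hat\xi,k)\partial_a\U-\beta(\hat\xi,0)\partial_a\U\big\|_0
  \le Ckl .
\end{equation}
Here $\beta(\hat\xi,0)\partial_a$ is understood as a single multiplier
of degree one.

\emph{Step 2: reduction to three modes.} By Duhamel's formula
and~\eq{betabound}, the period map of~\eq{linear} on $X_\nu$ is
$M_k=M+Y$, where
\[
  Y=-k^2\int_0^TS(T,t)\,\PP\beta(\hat\xi,k)\,S(t,0)\,\dd t+\Ord(k^4l^2),
  \qquad \|Y\|_\nu\le Ck^2l .
\]
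The projections $\Pi$ and $Q$ are bounded on $X_\nu$ uniformly in
$\nu$. Put $Z=1-k^2T\Lambda$, with $\Lambda$ in a bounded set. For
small $k$ the estimate~\eq{resolvent} applies, and
$k^2l\,\nu^{-1-\alpha}\to0$. So $Q(Z-M_k)Q$ is invertible on the range
of $Q$, and its inverse $G$ is analytic in $\Lambda$ with norm
$\Ord(k^{-1-\alpha})$.

Thus $Z$ is an eigenvalue of $M_k$ exactly when the $3\times3$ Schur
complement $Z-1-\Pi Y\Pi-\Pi YGQY\Pi$ is singular. Dividing it by
$-k^2T$, we get the condition
\begin{equation}\label{eq:det}
  \det\Big(\Lambda-\Omega+\Ord(k^{1-\alpha}l^2)\Big)=0,
  \qquad
  \Omega_{ij}=\overline{\langle\W_i,\PP\beta(\hat\xi,k)\V_j\rangle}=\Ord(l).
\end{equation}

\emph{Step 3: the matrix elements.} In the columns $j=1,2$, we may
replace $k$ by $0$ with an error $\Ord(kl)$, by~\eq{betalimit}. The
triple angle formulas give
\begin{align*}
  \beta(\xi,0)\,\xi_1&=(1-3\chi)\,\xi_1-\chi|\xi|\cos3\vartheta,\\
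  \beta(\xi,0)\,\xi_2&=(1-\chi)\,\xi_2-\chi|\xi|\sin3\vartheta .
\end{align*}
The nonlocal terms here have harmonics $\pm3$ and drop out
by~\eq{rule}. Hence $\Omega_{0b}=\Ord(kl)$ and
$\Omega_{ab}=(\Gamma_\chi)_{ab}+\Ord(kl)$ for $a,b=1,2$. The
determinant in~\eq{det} is therefore
\[
  (\Lambda-\Omega_{00})\det(\Lambda-\Gamma_\chi)+\Ord(k^{1-\alpha}l^4).
\]

Draw circles of radii $\delta$ and $2\delta$ about an eigenvalue of
$\Gamma_\chi$, with $\delta$ small and fixed. For each $k$, one of
them stays at least $\delta/2$ away from $\Omega_{00}$. On that circle
the first term is bounded below independently of $k$, while the second
tends to zero. By Rouch\'e's theorem, the circle encloses at least as
many roots of~\eq{det} as the multiplicity of the eigenvalue. Since
$\delta$ is arbitrary and $T^{-1}\ln Z=-k^2\Lambda+\Ord(k^4)$, the
exponents are as stated.

\emph{Step 4: growth.} If $\operatorname{Re}\Lambda_\pm<0$ for one of
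the signs, the corresponding multiplier has $|Z|>1$ for small $k$. Let
$\psi$ be a left null vector of the Schur complement. Then
$\Psi=\psi\Pi+\psi\Pi YGQ$ is a bounded functional on $X_\nu$ with
$\Psi M_k=Z\Psi$, and it agrees with $\psi$ on the range of $\Pi$. So
$\Psi(\V_j)\ne0$ for one of the bounded modes $\V_j$, and
\[
  \|M_k^n\V_j\|_0\ge\|M_k^n\V_j\|_\nu\ge\mathrm{const}\cdot|Z|^n .
\]
Finally,
$\det\Gamma_\chi=(\gamma_1^2+\gamma_2^2)(1-3\chi)(1-\chi)$. This is
negative if $\chi>1/3$ and $\Gamma\ne0$, and then one eigenvalue is
real and negative. \hfill$\square$

\medskip
The theorem provides an independent check of \Sec{motion}.
Substituting~\eq{beta} into~\eq{Flocal} gives $h=1$ on the axis and
\[
  F=1+\av{(p\cdot n)^2\beta(n,0)}+\Ord(p^3)
   =1+\tfrac12(1-3\chi)p_1^2+\tfrac12(1-\chi)p_2^2+\Ord(p^3).
\]
So for a small displacement $X(z,t)$ of the filament, \eq{law} reads
$\partial_tX=\Gamma_\chi\partial_z^2X$. Although derived for small
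$\eta$, the law gives the exact long-wave growth rates along the optic
axes at any mismatch. The threshold $\chi=1/3$ is where $F$ loses
convexity there.

This negative tension is produced by the conductivities alone. It
occurs even for $\PP=1$, when $\Gamma=1$ and a monodomain tension is
necessarily positive. It needs three distinct ratios $r_j$ and a
strong mismatch. For example, $(r_1,r_2,r_3)=(1/4,1,4)$ gives
$\chi=9/25>1/3$. We do not claim that healthy myocardium reaches the
threshold.

The closest earlier result is that of \citet{MoriMatano2016}. They
showed in two dimensions that the long-wave stability of bistable
bidomain fronts is decided by the convexity of the Frank diagram,
whatever the nonlinearity. The criterion for filaments is different.
By~\eq{beta}, the Frank diagram fails to be convex in the plane
$\zeta=0$ as soon as $\chi>1/4$. Yet for $\gamma_1>0$, both
$\Lambda_\pm$ keep positive real parts up to $\chi=1/3$.

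For tissue symmetric about the fibres, $\chi=0$ and
$\lambda=g_{iT}/(g_{iT}+g_{eT})$. In the original coordinates, a
filament along the fibres has the exponents
$-(\gamma_1\pm i\gamma_2)D_\parallel k^2+o(k^2)$, where
\begin{align*}
  D_\parallel&=\frac{g_{eT}^2\,g_{iL}+g_{iT}^2\,g_{eL}}{(g_{iT}+g_{eT})^2}\\
  &=\frac{g_{iL}\,g_{eL}}{g_{iL}+g_{eL}}
   +\frac{(g_{iL}g_{eT}-g_{eL}g_{iT})^2}{(g_{iT}+g_{eT})^2(g_{iL}+g_{eL})}.
\end{align*}
The first term on the second line is the prediction of the customary
monodomain reduction, $D=G_i(G_i+G_e)^{-1}G_e$. That reduction thus
underestimates the magnitude of the tension whenever the anisotropy
ratios differ. For the nominal conductivities quoted in \Sec{motion},
the true value is $1.36$ times the monodomain one.

\section{Filament statics, quickest paths and refraction}
\label{sec:statics}

If $\Gamma\ne0$, then~\eq{law} says that a stationary filament has
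$\vec K=0$, to the accuracy of that law. So \emph{stationary filaments
are geodesics of the metric~\eq{F}}, independently of the kinetics.
By~\eq{Fh}, the unit ball of $F$ is, up to scale, what geometers call
the intersection body of the Frank diagram. A theorem of
\citet{Busemann1949} states that $|\vec v|/|\Sigma|$ is a norm for
every centrally symmetric convex body. Hence $F$ is convex whenever
the Frank diagram is, and in particular for small $\eta$.

No cleverer choice of a single tensor can reproduce these curves. Let
the fibres lie along $z$, with both conductivities multiplied by the
same slowly varying factor $w(z)$. A curve $x(z)$ in the plane $y=0$
with slope $p$ has $F=w(z)F_0(p)$, where
\[
  \frac1{F_0}=\sum_{m=i,e}\frac{1}{g_{mT}\sqrt{1+a_mp^2}},
  \qquad a_m=\frac{g_{mL}}{g_{mT}} .
\]
It is a geodesic if
\begin{equation}\label{eq:planar}
  \frac{\dd p}{\dd z}=-\frac{w'}{w}\,\frac{F_0'(p)}{F_0''(p)} .
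\end{equation}
Average over $m=i,e$ with weights proportional to $1/g_{mT}$. Let
$\bar a$ be the mean of $a_m$, and let $v_2$ and $v_3$ be the second
and third moments of $a_m/\bar a-1$. In units of $p$ such that
$\bar a=1$, binomial expansion gives
\[
  \frac{F_0(p)}{F_0(0)}=1+\frac{p^2}{2}-\frac{1+3v_2}{8}\,p^4
   +\frac{1+9v_2+5v_3}{16}\,p^6+\dots,
\]
and so
\[
  \frac{F_0'}{F_0''}=p+(1+3v_2)\,p^3
   +\tfrac32\left(9v_2^2-3v_2-5v_3\right)p^5+\dots .
\]
For the geodesics of any Riemannian metric, written as graphs over
$z$, $\dd p/\dd z$ is a polynomial of degree at most three in the
slopes. Here $v_2>0$ is of order $\eta$ and $v_3=\Ord(\eta^{3/2})$. So
the coefficient of $p^5$ is $-\frac92v_2+\Ord(\eta^{3/2})$, which is
not zero. The right-hand side of~\eq{planar} therefore departs from
every Riemannian one at order $\eta\eps$, within the accuracy
of~\eq{law}.

The filament metric also parts company with the travel time used by
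\citet{tenTusscher2004}. A plane wave with unit normal $\vec n$ has a
speed proportional to $\sigma(\vec n)^{1/2}$. The travel time along
$\vec v$ is therefore proportional to
$\Theta(\vec v)=\max_{\sigma\le1}\vec k\cdot\vec v$. At a given point,
take coordinates with $D=1$ and write $\sigma=|\vec k|^2(1+\psi)$. To
leading order $\psi=-\mu e^2$ on the unit sphere, so it is a sum
$\psi_0+\psi_2+\psi_4$ of spherical harmonics. To first order
in~$\eta$, $\Theta=1-\psi/2$ on unit vectors. To the same order, $F-1$
is the mean of $\psi$ over the great circle normal to $\vec v$, and
this mean multiplies a harmonic of degree $\ell$ by the Legendre value
$P_\ell(0)$. Thus
\[
  \Theta=1-\tfrac12\psi_0-\tfrac12\psi_2-\tfrac12\psi_4,
  \qquad
  F=1+\psi_0-\tfrac12\psi_2+\tfrac38\psi_4 .
\]
The terms of degree two agree, which is why the quickest path works in
a monodomain with constant determinant. The terms of degree four have
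opposite signs. Moreover, $\psi_4=0$ only if the irreducible
polynomial $|\vec k|^2$ divides $e^2$, and hence $e$, which means that
$G_i$ and $G_e$ are proportional. In all other cases the two metrics
are not proportional, even at a single point.

Finally, let the conductivities depend on $z$ only, as they do in the
usual model of fibres rotating across the ventricular wall. Then the
$x$ and $y$ components of
\[
  \frac{\partial F}{\partial\vec v}
  =F^2\left(\frac{\adj G_i\,\vec v}{F_i^3}+\frac{\adj G_e\,\vec v}{F_e^3}\right)
\]
are constant along a stationary filament. This is the bidomain form of
the law of refraction of \citet{Zemlin2015}. We have derived it for
transitions that are wide compared with the core. Sharp interfaces,
the conditions at the tissue surface, and meandering scrolls remain to
be treated.

\end{document}
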